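\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\s}{\Sigma}
\newcommand{\g}{\gamma}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Vor}{\mathrm{Vor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Ideal polyhedra and discrete uniformization\\ in polynomial time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the convex ideal polyhedron with a prescribed intrinsic metric, whose existence is a theorem of Rivin, can be computed in time polynomial in the size of the input and in the number of digits required. We prove the same statement, uniformly in the genus, for the Euclidean or hyperbolic polyhedral metric with prescribed cone angles in a discrete conformal class given by $\lambda$--lengths. The proofs rely on a procedure which untwists an ideal triangulation around all short geodesics at once, and on a series of estimates for the angles of Delaunay triangulations.
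\end{abstract}

\section{Introduction}

The boundary of a convex ideal polyhedron in $\Hy^3$ is a punctured sphere with a complete hyperbolic metric of finite area. Rivin \cite{Rivin} proved that every such metric arises from a unique polyhedron, provided that doubly covered polygons are allowed. His proof uses invariance of domain, and his paper closes with the problem of actually producing the polyhedron from its metric. When the dihedral angles are prescribed instead, a polynomial time algorithm was announced as early as \cite{HRS}.

The same problem appears in the theory of discrete conformal maps initiated by Luo \cite{Luo}. Bobenko, Pinkall and Springborn \cite{BPS} recognized that a discrete conformal class is a cusped hyperbolic surface, the edge lengths being Penner's $\lambda$--lengths \cite{Penner}. The discrete uniformization theorems of Gu, Luo, Sun and Wu \cite{GLSW} and of Gu, Guo, Luo, Sun and Wu \cite{GGLSW} provide in each class a polyhedral metric with prescribed cone angles (see also Fillastre \cite{Fillastre}). Springborn \cite{Springborn} and Prosanov \cite{Prosanov} gave proofs of these results, including Rivin's, by convex variational principles, and methods of this kind are used in practice \cite{GSC}.

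To our knowledge, none of these methods comes with a polynomial bound on its running time. There are two difficulties. First, each evaluation of the functional requires a Delaunay triangulation, which is obtained by Weeks's flip algorithm \cite{Weeks}. The number of flips needed can be exponential in the size of the input (see Appendix~\ref{B}). Second, convexity alone does not say how far an approximate minimizer is from the solution. This is a real issue in Rivin's problem, where the polyhedron may be flat or nearly so. In this paper we overcome both difficulties.

Let $\s$ be the complement of a non-empty finite set $V$ in a closed connected oriented surface $\overline\s$, with $\chi(\s)<0$. Our input is an ideal triangulation $T$ of $\s$ with a positive rational $\lambda$--length $\lambda(e)$ for each edge, and a rational number $0<\eps<1$. The $\lambda$--lengths define a hyperbolic surface $X$ with a horocycle at each cusp. Running times refer to a deterministic Turing machine and to the total number of bits in the input. In particular, the topology of $\s$ is part of the input, and a precision $\eps=2^{-k}$ counts for $O(k)$ bits.

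\begin{theorem}\label{intro1}
Suppose that $\overline\s$ is a sphere, and let $o\in V$. One can compute in polynomial time points $\widehat z_i\in\mathbb C$, $i\in V\setminus\{o\}$, with the following property. The convex ideal polyhedron realizing $X$ has a congruent copy in the upper half-space whose vertex $o$ is at $\infty$, and whose other vertices $z_i$ span a convex polygon of perimeter $1$ and satisfy $|z_i-\widehat z_i|\leqslant\eps$.
\end{theorem}

No genericity is assumed. The polygon may be a segment, whose perimeter is then twice its length.

For $u\in\R^V$, moving the horocycles replaces the $\lambda$--length of an arc $e$ from $i$ to $j$ by
\[\lambda_u(e)=\ee^{(u_i+u_j)/2}\lambda(e).\]
Take a Delaunay triangulation for the new horocycles. Gluing Euclidean triangles with sides $\lambda_u(e)$ gives a polyhedral surface with cone angles $\Theta^E(u)\in\R^V$, and gluing hyperbolic triangles with sides $2\operatorname{arcsinh}\lambda_u(e)$ gives one with cone angles $\Theta^H(u)$. These surfaces form the Euclidean and the hyperbolic \emph{discrete conformal class} of $X$. Consider positive rational multiples $\Theta^*_i$ of $\pi$ such that
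\begin{equation}\label{GB}
\sum_{i\in V}(2\pi-\Theta^*_i)\geqslant2\pi\chi(\overline\s).
\end{equation}
If equality holds, $\Theta^E(u)=\Theta^*$ has a solution $u^*$, which is unique once we require it to vanish at a chosen puncture \cite{GLSW}. Otherwise $\Theta^H(u)=\Theta^*$ has a unique solution $u^*$ \cite{GGLSW}.

\begin{theorem}\label{intro2}
Given $T$, $\lambda$, $\Theta^*$ and $\eps$, one can compute in polynomial time
\begin{enumerate}[(1)]
\item the conformal factor $u^*$ to within $\eps$, and
\item a Delaunay triangulation, with rational $\lambda$--lengths, of a decorated surface whose cone angles are within $\eps$ of $\Theta^*$ and whose coordinates on $T$ are within a factor $\ee^\eps$ of $\lambda_{u^*}$.
\end{enumerate}
\end{theorem}

The proofs only use approximations of the numbers $\lambda(e)$, so these may also be square roots of rationals. Theorem~\ref{intro2} thus applies to any intrinsically Delaunay mesh with rational vertices. For a polyhedral metric given by a triangulation which is not Delaunay, one must first find its intrinsic Delaunay triangulation in order to read off the $\lambda$--lengths. We do not treat this step; Dubois \cite{Dubois} carries it out in polynomial time for Euclidean surfaces, in the real RAM model. We also do not decide exact coincidences, such as whether four vertices in Theorem~\ref{intro1} are coplanar, and we have not tried to optimize the exponents.

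The first step of the proof is to change $T$ by a product of very large powers of Dehn twists, after which every edge is a union of few shortest paths. We control this operation using two formulae of Roger and Yang \cite{RY}: the length identity for an arc crossing a closed geodesic, and the expansion of $\lambda$--lengths and traces as positive Laurent polynomials. The second step consists of estimates which allow us to apply the ellipsoid method. For Theorem~\ref{intro1} we use the constraints introduced by Springborn \cite{Springborn}, and we prove a stability estimate for them which remains valid at flat polyhedra.

Several related algorithms should be mentioned. The need to treat spiraling in one step is familiar for normal curves, from the work of Agol, Hass and Thurston \cite{AHT} and of Bell \cite{Bell}. For closed hyperbolic surfaces, Despr\'e, Schlenker and Teillaud \cite{DST} bound the number of Delaunay flips by a polynomial whose degree grows with the genus. For Alexandrov's theorem on Euclidean polyhedra, Kane, Price and Demaine \cite{KPD} gave a pseudopolynomial algorithm.

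\section{Algorithmic aspects}\label{section:2}

Let $s$ be the number of bits in the input, let $m$ be the number of edges of $T$ and let $n=|V|\leqslant m$. We write $\poly$ for any quantity bounded by a universal polynomial in $s$. A positive number is \emph{moderate} if it lies between $2^{-\poly}$ and $2^{\poly}$. A real number is \emph{accessible} if it can be computed to within $2^{-k}$ in time polynomial in $s+k$. The goal of this section is to show that the cone angles $\Theta^E(u)$ and $\Theta^H(u)$ are accessible.

\subsection{Decorated surfaces and their Delaunay triangulations}

To a point $x=(\xi,y)$ of the upper half-plane $\Hy^2$ we associate the Euclidean structure on $\R^2$ given by the quadratic form $((a-b\xi)^2+b^2y^2)/y$ of determinant $1$. We denote by $h_p(x)$ its value at $p=(a,b)$. A non-zero vector $p$, taken up to sign, represents the horocycle $h_p=1$ based at $a/b$, and $\log h_p$ is the signed distance to this horocycle. If $l$ is the signed distance between two horocycles $p$ and $q$, then their $\lambda$--length $\ee^{l/2}$ is
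\begin{equation}\label{det}
\lambda(p,q)=|\det(p,q)|\leqslant\sqrt{h_p(x)h_q(x)}\qquad\text{for all }x\in\Hy^2.
\end{equation}
In a decorated ideal triangle with $\lambda$--lengths $\lambda_1,\lambda_2,\lambda_3$, the horocyclic arc opposite to the first side has length $\lambda_1/(\lambda_2\lambda_3)$ \cite{Penner}. Two of the three vertices of such a triangle give a basis of $\R^2$. By \eqref{det}, the bases of adjacent triangles are related by a matrix whose entries are Laurent polynomials of bounded size in the five $\lambda$--lengths involved. All our computations take place in these bases.

We will use the collar theorem \cite[Chapter 4]{Buser}. Call a primitive closed geodesic \emph{short} if its length is at most $\frac14$. Short geodesics are simple, and their $1$--neighborhoods and the open cusp regions bounded by horocycles of length $2$ are all embedded and pairwise disjoint. In particular, if $r_i$ denotes the length of the horocycle at $i$, then every arc from $i$ to $j$ has
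\begin{equation}\label{lower}
\lambda\geqslant2/\sqrt{r_ir_j}.
\end{equation}

We will also use the following consequence of the matrix formula in \cite[Appendix B]{RY} (see also \cite{MW}). For a closed geodesic $\omega$ of length $\ell$, put $\lambda(\omega)=2\cosh\frac\ell2$.

\begin{lemma}\label{Laurent}
Let $\omega$ be a geodesic arc or loop crossing the edges of $T$ a total of $k$ times. If every $\log\lambda(e)$ changes by at most $\delta$, then $\log\lambda(\omega)$ changes by at most $(2k+1)\delta$.
\end{lemma}

\begin{proof}
The formula expresses $\lambda(\omega)$ as a polynomial in the $\lambda(e)$ of degree at most $k+1$ with non-negative coefficients, divided by a monomial of degree $k$.
\end{proof}

Given a decorated surface $X$, let $f=\min_ph_p$, where $p$ runs over the lifts of the horocycles. The \emph{Voronoi cell} $\Vor(p)=\{h_p=f\}$ is convex and contains the ray from any of its points to the base of $p$. Such a ray projects to a minimizing geodesic of $X$, since the $1$--Lipschitz function $\log f$ on $X$ decreases along it at unit speed. The horocycles nearest to a vertex $x$ of the Voronoi diagram span an ideal polygon, and these polygons form the decomposition of Epstein and Penner \cite{EP,Penner}. Any triangulation obtained from it by adding diagonals is called \emph{Delaunay}.

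Let $p_1,p_2,p_3$ be the vertices of a Delaunay triangle with Voronoi vertex $x$, and let $\rho=f(x)$. In the Euclidean structure $x$, the lines $\R p_j$ form three consecutive angles $\alpha_1,\alpha_2,\alpha_3$ with sum $\pi$, where $\alpha_1$ lies between $p_2$ and $p_3$, and so on. By \eqref{det}, the side opposite to $p_j$ has $\lambda$--length
\begin{equation}\label{sine}
\lambda_j=\rho\sin\alpha_j.
\end{equation}
Thus the $\alpha_j$ are the angles of the Euclidean triangle with sides $\lambda_j$. We denote by $\alpha_j^H$ the angles of the corresponding hyperbolic triangle (see Appendix~\ref{A}).

Besides the existence and uniqueness of $u^*$, we need two facts from \cite{GLSW,GGLSW}.
\begin{enumerate}[(D1)]
\item A triangulation whose $\lambda$--lengths satisfy the strict triangle inequalities is Delaunay if and only if, for each edge, the two opposite Euclidean angles satisfy $\alpha+\alpha'\leqslant\pi$.
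\item The cone angles $\Theta^E$ and $\Theta^H$ are $C^1$ functions on the decorated Teichm\"uller space. Their values and differentials at a point can be computed using any triangulation which is Delaunay at this point.
\end{enumerate}

\begin{lemma}\label{shape}
Suppose that a decorated surface has moderate $\lambda$--lengths on some triangulation. Then the numbers $\lambda_j$, $\rho$, $\sin\alpha_j$ and $\sin\alpha^H_j$ are moderate for every Delaunay triangle.
\end{lemma}

\begin{proof}
The horocyclic arcs of the given triangulation have moderate lengths. Hence so do the horocycles, and \eqref{lower} bounds the $\lambda_j$ from below. The triangle $(\infty,0,1)$ is covered by the images of its part $y\geqslant\sqrt3/2$ under its symmetries. On this part, the horocycle $p$ at $\infty$ satisfies $h_p\leqslant2/(\sqrt3\,a)$, where $a$ is the length of its arc in the triangle. Therefore $f\leqslant2^{\poly}$ everywhere. The lemma now follows from \eqref{sine} and \eqref{laws}.
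\end{proof}

The numbers $r_i$ are moderate and accessible, and the choice $u_i=\log r_i$ gives horocycles of length $1$. From now on we assume that the input $\lambda$ describes this \emph{unit decoration}. Let $X_0$ be the compact part of $X$ bounded by the unit horocycles. If a cusp has stabilizer $z\mapsto z+1$, a lift of a simple arc which does not end at $\infty$ stays at height at most $\frac12$. Hence each edge meets $X_0$ in a single segment. Let $L=L(X,T)$ be the smallest integer bounding the lengths of these segments, so that $L\leqslant\poly$ whenever $X$ has moderate coordinates on $T$. Every point of an ideal triangle is within distance $1$ of a side, so $X_0$ has diameter at most
\[D=mL+n+2.\]

\subsection{The twisting of arcs around short geodesics}

Suppose that a lift of an edge crosses a lift of a primitive closed geodesic $\g$ of length $\ell$. Using an orientation preserving isometry, we place the endpoints of the latter at $0$ and $\infty$, and those of the former at $-a<0<b$. The \emph{twist} of the crossing is $\tau=\log(b/a)$ (compare \cite{Minsky}). It does not depend on the choices made, and $|\tau|$ is the length of the orthogonal projection of the edge to the lift of $\g$. Let $p$ and $q$ be the horocycles at $-a$ and $b$, and let $g=\mathrm{diag}(\ee^{\ell/2},\ee^{-\ell/2})$. Then \eqref{det} gives
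\begin{equation}\label{skein}
\lambda(p,gq)-\lambda(p,g^{-1}q)=2\lambda(p,q)\sinh\frac\ell2\tanh\frac\tau2\,.
\end{equation}
This is the identity of \cite[Section 3.2]{RY} for the two resolutions of an arc crossing a loop, with the cosine of the angle expressed in terms of $\tau$.

\begin{lemma}\label{short}
Let $\g$ be a short geodesic of length $\ell$.
\begin{enumerate}[(1)]
\item We have $\ell\geqslant\ee^{-L/2}$, and $|\tau|\leqslant L$ for every crossing of an edge with $\g$.
\item The twists of any two crossings with $\g$ differ by at most $\ell$.
\item Each edge meets the union of the short geodesics at most $L$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=(-p_1,p_2)$ and $q=(q_1,q_2)$ with $p_j,q_j>0$. By \eqref{lower} we have $2p_1p_2\sinh\frac\ell2=\lambda(p,gp)\geqslant1$, and similarly for $q$. Hence
\[\ee^{L/2}\geqslant\lambda(p,q)=2\sqrt{p_1p_2q_1q_2}\cosh\frac\tau2\geqslant\frac{\cosh(\tau/2)}{\sinh(\ell/2)}\,.\]
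Since $\g$ crosses some edge, this implies (1).

For (2), let $(-a,b)$ and $(-a',b')$ be two lifts of edges. Applying a power of $g$, we may assume that $a\leqslant a'<\ee^\ell a$. The second lift crosses no translate of the first. So $b\leqslant b'\leqslant\ee^\ell b$ if $a<a'$, and $\ee^{-\ell}b\leqslant b'\leqslant\ee^\ell b$ if $a=a'$. In both cases the twists differ by at most $\ell$. Part (3) follows from the collar theorem.
\end{proof}

\begin{definition}
An ideal triangulation is \emph{untwisted} for a hyperbolic metric if $|\tau|\leqslant5\ell$ for each crossing of an edge with a primitive closed geodesic of length $\ell\leqslant\frac1{10}$.
\end{definition}

This condition does not involve the decoration.

\begin{proposition}\label{untwist}
One can compute in polynomial time a product $\Phi$ of powers of disjoint Dehn twists such that $T'=\Phi(T)$ has the following properties.
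\begin{enumerate}[(1)]
\item The $\lambda$--lengths $\lambda'$ of the edges of $T'$ are moderate and accessible, and the edges of $T$ cross $T'$ at most $2^{\poly}$ times.
\item There is a moderate $\delta$ such that $T'$ is untwisted for every metric whose coordinates on $T'$ are within a factor $\ee^\delta$ of $\lambda'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find the short geodesics, using Thurston's horocyclic foliation \cite{Thurston}. A leaf entering a triangle lies on one side of the point where the inscribed circle touches the edge. It follows a horocycle around the vertex on that side until it meets the next edge. In arc length coordinates on the edges, this step is an isometry whose constant term is a linear expression in the $\log\lambda(e)$. On the part of each edge lying in $X_0$, choose $L+1$ equally spaced points, including its ends. From each of them follow the leaf in both directions for $mL$ steps, with a total numerical error less than $\frac1{10}$.

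Let $\g$ be primitive of length at most $\frac15$. We claim that the sequence of edges crossed by $\g$, which has at most $mL$ terms, is the beginning of one of the sequences so obtained. Consider a segment of $\g$ of length $d$ crossing the triangle $(\infty,0,1)$ from $(0,y)$ to $(1,y')$. Then $4\sinh^2\frac d2\geqslant1/(yy')$ and $|\log(y'/y)|\leqslant d\leqslant\frac15$, so that $y>\ee$. Thus $\g$ enters each triangle at distance more than $1$ from the point of tangency. One of our leaves starts within distance $\frac12$ of $\g$. As long as it makes the same turns as $\g$, its distance to $\g$ along the edges changes by at most $d$ at each step. As $\frac12+\frac15+\frac1{10}<1$, the claim follows.

Among the initial parts of our sequences which close up, we discard the peripheral ones, the proper powers and the repetitions. These are combinatorial conditions. By approximating the traces of the others, we obtain a set $\Gamma$ of short geodesics which contains all those of length at most $\frac15$. By Lemma~\ref{short}\,(1) and \eqref{skein}, their lengths and twists are accessible.

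For each $\g\in\Gamma$, choose an integer $k_\g$ with $|\tau+k_\g\ell|\leqslant\ell$ for one crossing. By Lemma~\ref{short}, we have $|\tau+k_\g\ell|\leqslant2\ell$ for all crossings with $\g$, and $|k_\g\ell|\leqslant L+1$. Let $\Phi$ be the product of the $k_\g$--th powers of the left Dehn twists. Suppose that a lifted edge from $p$ to $q$ crosses $r\leqslant L$ lifts of curves of $\Gamma$. Let $g_1,\dots,g_r$ be the corresponding primitive translations, in order and directed to the left, and let $k_1,\dots,k_r$ be their exponents. The order is determined combinatorially, since the curves are simple and disjoint. The image of the edge under $\Phi$ lifts to the arc
\[\text{from}\quad p\quad\text{to}\quad g_1^{k_1}\cdots g_r^{k_r}q.\]
Each $g_j$ is a product of $\poly$ changes of basis. For a matrix $g$ of trace $2\cosh\frac\ell2$ we have
\[g^k=\frac{\sinh(k\ell/2)\,g-\sinh((k-1)\ell/2)\,I}{\sinh(\ell/2)}\,.\]
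Hence the $\lambda'(e)$ are accessible and at most $2^{\poly}$. Together with \eqref{lower} and $|k_\g|\leqslant2^{\poly}$, this proves (1).

To find the twist of the $j$--th crossing of the new arc, apply the inverse of $g_1^{k_1}\cdots g_{j-1}^{k_{j-1}}$, and normalize $g_j$ to be $z\mapsto\ee^\ell z$. The arc now joins $p'$ to $g_j^{k_j}q'$, where
\[p'=g_{j-1}^{-k_{j-1}}\cdots g_1^{-k_1}p\qquad\text{and}\qquad q'=g_{j+1}^{k_{j+1}}\cdots g_r^{k_r}q.\]
If $j=r$, then $q'=q$. Otherwise $q$ and $q'$ are both based in the interval of $(0,\infty)$ cut off by the axis of $g_{j+1}$. This axis is disjoint from its image under $g_j$, so the logarithms of the two base points differ by at most $\ell$. The same argument applies to $p$ and $p'$. The new twist is therefore within $2\ell$ of $\tau+k_j\ell$, and its absolute value is at most $4\ell$.

Finally, perturb $\lambda'$ by a factor at most $\ee^\delta$, with $\delta\leqslant1$. A primitive geodesic $\g$ of length at most $\frac1{10}$ in the new metric crosses $T'$ at most $\poly$ times, by Lemma~\ref{short}\,(3). By Lemma~\ref{Laurent}, it belongs to $\Gamma$ if $\delta$ is a small enough moderate number. The three arcs in \eqref{skein} also cross $T'$ at most $\poly$ times. Since $\ell$ is moderate, Lemma~\ref{Laurent} and \eqref{skein} show that $\ell$ and $\tau$ change by at most $2^{\poly}\delta$. This proves (2).
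\end{proof}

The reason for introducing untwisted triangulations is the following lemma.

\begin{lemma}\label{tame}
Let $T$ be untwisted and let $N=80mL$. A minimizing geodesic which is not contained in an edge meets the edges of $T$ in at most $N$ points.
\end{lemma}

\begin{proof}
Two minimizing geodesics with three common points are tangent at the middle one, since otherwise one could form a minimizing path with a corner. So it suffices to cut each edge into at most $40L$ minimizing pieces. The two ends outside $X_0$ are minimizing. We cut the rest into $20L$ pieces of length at most $\frac1{20}$. For each of the at most $L$ crossings with a primitive geodesic of length $\ell\leqslant\frac1{10}$, we make at most $10$ more cuts, so that every piece projects to a segment of length at most $\ell/2$ in the corresponding axis.

Let $[x,x']$ be a lift of a piece, and suppose that $d(x,gx')<d(x,x')$ for some deck transformation $g$. Then $g$, and hence its primitive root $g_0$, moves $x'$ by a distance $d<\frac1{10}$. Since $x'$ projects to $X_0$, a parabolic element moves it by at least $2\operatorname{arcsinh}\frac12$. So we may assume that $g_0(z)=\ee^\ell z$, with $\ell<\frac1{10}$.

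If the lifted edge does not cross the axis of $g_0$, then its endpoints have ratio at most $\ee^\ell$, as it does not cross its own translate. In this case $\sin(\arg x')\leqslant\tanh\frac\ell2$ and $\sinh\frac d2=\sinh\frac\ell2/\sin(\arg x')\geqslant1$, a contradiction. If it does cross the axis, then the projections of $x$ and $x'$ are at most $\ell/2$ apart, and those of $x$ and $gx'$ are at least $\ell/2$ apart. The distance between two points at given signed distances from a geodesic increases with the distance between their projections. Hence $d(x,gx')\geqslant d(x,x')$, again a contradiction.
\end{proof}

If $\Vor(p)$ meets $\Vor(q)$, the arc from $p$ to $q$ is homotopic to a union of two minimizing rays. Hence, for any decoration,
\begin{equation}\label{few}
\text{such an arc crosses an untwisted triangulation at most $2N$ times.}
\end{equation}
This applies in particular to all Delaunay edges.

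\subsection{The computation of the cone angles}

\begin{proposition}\label{Delaunay}
Given an untwisted triangulation $T$ with arbitrary positive rational $\lambda$--lengths, a Delaunay triangulation and its $\lambda$--lengths can be computed exactly in polynomial time.
\end{proposition}

\begin{proof}
Say that a horocycle $p$ is \emph{incident} to a closed triangle $\Delta$ of the lift of $T$ if $\Vor(p)$ meets $\Delta$. The rays from the Voronoi vertices cut the cells into triangular sectors. These correspond to the corners of the Delaunay polygons, so they form at most $2m$ orbits. A complete geodesic meeting a sector of $\Vor(p)$ either ends at $p$ or meets one of the two rays. By Lemma~\ref{tame}, there are thus $O(mN)$ orbits of incident pairs $(\Delta,p)$. Moreover, $p$ is reached from $\Delta$ by crossing at most $N$ edges, so its coordinates in the basis of $\Delta$ are rational numbers of polynomial size.

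We use the continuous Dijkstra method of Mitchell, Mount and Papadimitriou \cite{MMP}. We maintain equivariant lists $C(\Delta)$ of horocycles incident to $\Delta$, starting with its three vertices, and we let $f_\Delta=\min_{p\in C(\Delta)}h_p\geqslant f$. For two triangles $\Delta$ and $\Delta'$ with a common side $e$, and for $p\in C(\Delta)$, let
\[I(\Delta,\Delta',p)=\{x\in e\ |\ h_p(x)=f_\Delta(x)<f_{\Delta'}(x)\}.\]
These sets are bounded, since $f_\Delta=f_{\Delta'}$ near the ends of $e$. Let $\kappa$ be the smallest of the numbers $\inf_{I(\Delta,\Delta',p)}h_p$. If all the sets are empty, we put $\kappa=\infty$ and stop. Otherwise we choose a triple realizing $\kappa$ and add $p$ to $C(\Delta')$, to which it did not belong.

We claim that if $x\in\Vor(q)$ is interior to $\Delta$ and $f(x)<\kappa$, then $q\in C(\Delta)$. Follow the ray from the base of $q$ to $x$. It starts in a triangle having $q$ as a vertex. At any point $x'$ before $x$, the horocycle $q$ is the only nearest one, because the other functions $\log h_{q'}$ grow strictly more slowly along the ray. Suppose that the ray passes at $x'$ from a triangle whose list contains $q$ to one whose list does not. Then $x'$ lies in the corresponding set $I$, and $\kappa\leqslant h_q(x')<f(x)$. This contradiction proves the claim. By continuity, $f_\Delta=f$ at every point of $\Delta$ where $f<\kappa$.

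For the chosen triple there is a point $x\in e$ with $h_p(x)=f_\Delta(x)=\kappa$. The claim rules out $f(x)<\kappa$. So $x\in\Vor(p)$, and $p$ is indeed incident to $\Delta'$. Therefore the procedure stops after $O(mN)$ steps.

Each step can be done in exact arithmetic. If $p$ has coordinates $(a,b)$ in the basis given by the ends of $e$, then $h_p=\lambda(e)(a^2t+b^2/t)$ along $e$, for a suitable parameter $t>0$. So each set $I$ is defined by rational linear inequalities in $t^2$, and $\kappa^2$ is a rational number of polynomial size.

At the end, $f_\Delta=f$ on $\Delta$. By the claim, every horocycle nearest to a point of $\Delta$ occurs in the list of $\Delta$ or of one of its three neighbors. For each triple of vectors from these lists, we solve for the quadratic form taking the value $1$ on them. Its class is a Voronoi vertex in $\Delta$ exactly when it is positive definite, lies in $\Delta$, and is at least $1$ on the lists. These are rational conditions. This gives the Delaunay polygons, which we triangulate, and \eqref{det} gives the $\lambda$--lengths. We record each side by the sequence of edges of $T$ which it crosses, and this determines the gluing.
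\end{proof}

For $i\neq j$, let $d_{ij}\leqslant D$ be the distance in $X$ between the unit horocycles at $i$ and $j$.

\begin{proposition}\label{oracle}
For every rational $u\in\R^V$ with $|u|\leqslant\poly$, the angles $\Theta^E(u)$ and $\Theta^H(u)$ are accessible, the size of $u$ being counted in the running time. The distances $d_{ij}$ are also accessible.
\end{proposition}

\begin{proof}
Let $T'$, $\lambda'$ and $\delta$ be as in Proposition~\ref{untwist}. Given $\eta\leqslant\delta$, choose rational coordinates $\widehat\lambda$ on $T'$ within a factor $\ee^\eta$ of $\lambda'_u$, and join $\log\lambda'_u$ to $\log\widehat\lambda$ by a segment parametrized by $[0,1]$. Along this segment $T'$ is untwisted, and its $\lambda$--lengths are moderate, with bounds independent of $\eta$. By \eqref{few} and Lemma~\ref{Laurent}, the logarithm of the $\lambda$--length of an edge varies at speed at most $\poly\cdot\eta$ at any time when this edge is Delaunay. By (D2), Lemma~\ref{shape} and the cosine laws, the cone angles vary at speed at most $2^{\poly}\eta$. It therefore suffices to take $\eta$ small, with $\log(1/\eta)$ polynomial, and to apply Proposition~\ref{Delaunay} to $\widehat\lambda$.

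For $d_{ij}$, take $u_i=u_j=0$ and give the other coordinates of $u$ the value $D$. For either of the decorated surfaces $\lambda'_u$ and $\widehat\lambda$, let $(p,q)$ be a lift of an arc from $i$ to $j$ of smallest $\lambda$--length $\Lambda$. Let $x$ be the point of this arc where $h_p=h_q=\Lambda$. By \eqref{det}, every horocycle $p'$ satisfies
\[h_{p'}(x)\geqslant\max\{\lambda(p',p)^2,\lambda(p',q)^2\}/\Lambda.\]
The right hand side is at least $\Lambda$. This follows from minimality if $p'$ belongs to $i$ or $j$, and otherwise from \eqref{lower}, for $\eta$ small. Hence $x\in\Vor(p)\cap\Vor(q)$. So $\Lambda$ is attained by two vertices of a Delaunay polygon, and it can be computed for $\widehat\lambda$. By \eqref{few} and Lemma~\ref{Laurent}, the values of $\log\Lambda$ for the two surfaces differ by at most $\poly\cdot\eta$.
\end{proof}

\section{Polyhedral metrics and ideal polyhedra}\label{section:3}

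It remains to solve equations in the cone angles, given that we can evaluate them. In Section~\ref{estimates} we derive estimates which locate the solutions and control the Jacobians. In Section~\ref{uniformization} they are combined with the ellipsoid method to prove Theorem~\ref{intro2}. Rivin's problem corresponds to a limit in which one coordinate of $u$ tends to infinity. It requires one more estimate and is treated in Section~\ref{polyhedra}.

\subsection{The angle estimates}\label{estimates}

\begin{lemma}\label{decay}
If $u_i-u_j>D$ for some $j$, then
\[\Theta^H_i(u)\leqslant\Theta^E_i(u)\leqslant\ee^{-(u_i-u_j-D)/2}.\]
\end{lemma}

\begin{proof}
Put the cusp $i$ at $\infty$ with stabilizer $z\mapsto z+1$, so that its horocycle $p$ has $h_p=\ee^{u_i}/y$. Let $x$ be a vertex of $\Vor(p)$; after a translation, $x=(0,y)$. The point $(0,1)$ is within distance $D$ of a unit horocycle of $j$, so
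\[\ee^{u_i}/y=f(x)\leqslant\ee^{u_j+D}\max(y,1/y).\]
It follows that $y\geqslant\ee^{(u_i-u_j-D)/2}>1$.

Any other horocycle $q$ nearest to $x$ is based at a point $\xi$ with $|\xi|\leqslant\frac12$, since otherwise one of its translates would be nearer. In the Euclidean structure $x$, the vectors $p$ and $q$ make the angle $\frac\pi2-\arctan(\xi/y)$. Hence a Delaunay triangle $(\infty,\xi,\xi')$ with Voronoi vertex $x$ has at $p$ the Euclidean angle
\[\alpha_1=|\arctan(\xi/y)-\arctan(\xi'/y)|\leqslant|\xi-\xi'|/y<1.\]
The intervals $[\xi,\xi']$ tile $\R/\mathbb Z$, which gives the bound on $\Theta^E_i$. The two sides at $p$ satisfy $\lambda_2,\lambda_3\geqslant2\rho/\sqrt5$. So by \eqref{laws},
\[0<\tan\alpha^H_1\leqslant\frac{\sqrt{1+\rho^2}\,\sin\alpha_1}{\cos\alpha_1+\frac45\rho^2}\leqslant\tan\alpha_1.\qedhere\]
\end{proof}

Let $K_i=2\pi-\Theta^E_i$. For an edge $e$ of a Delaunay triangulation with opposite angles $\alpha$ and $\alpha'$, let $w_e=\frac12(\cot\alpha+\cot\alpha')$. By (D1) and \eqref{varE}, we have $w_e\geqslant0$ and
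\begin{equation}\label{Laplace}
dK_i(v)=\sum_{e=ij}w_e(v_i-v_j),
\end{equation}
where the sum is over the ends of edges at $i$.

Let $W$ be a non-empty proper subset of $V$. We denote by $Y_W$ the subcomplex of $\overline\s$ formed by the Delaunay cells with all their vertices in $W$, and by $\partial W$ the set of edges with exactly one end in $W$. We put $w(W)=\sum_{e\in\partial W}w_e$. A triangle is \emph{mixed} if it has a side in $\partial W$. It then has exactly two such sides, and we call the Euclidean angle between them its \emph{apex angle}. Let $\varphi(W)$ be the sum of the apex angles. The following count is similar to Rivin's cutset argument in \cite{Rivin}.

\begin{lemma}\label{cut}
We have $w(W)\geqslant\frac12\varphi(W)$ and $\sum_{i\in W}K_i\geqslant2\pi\chi(Y_W)-\varphi(W)$.
\end{lemma}

\begin{proof}
Since $\alpha+\alpha'\leqslant\pi$, we have
\[w_e=\frac{\sin(\alpha+\alpha')}{2\sin\alpha\sin\alpha'}\geqslant\cot\frac{\alpha+\alpha'}2\geqslant\frac{\pi-\alpha-\alpha'}2\,.\]
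There are as many edges in $\partial W$ as mixed triangles, so the sum of $\pi-\alpha-\alpha'$ over $\partial W$ is $\varphi(W)$. This gives the first inequality.

Suppose that $Y_W$ has $a$ edges and $b$ triangles, and that $b'$ triangles have exactly two corners in $W$. Then $3b+b'=2a$, and
\[\sum_{i\in W}\Theta^E_i\leqslant\pi(b+b')+\varphi(W)=2\pi(a-b)+\varphi(W).\]
This gives the second one.
\end{proof}

\begin{lemma}\label{monotone}
On any region $|u|\leqslant\poly$, there is a moderate $\mu\leqslant1$ such that
\[|d\Theta(v)|\leqslant|v|/\mu\qquad\text{and}\qquad-\langle d\Theta(v),v\rangle\geqslant\mu|v|^2.\]
This holds for $\Theta=\Theta^H$ and all $v$, and for $\Theta=\Theta^E$ and all $v$ vanishing at some puncture.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{shape}, \eqref{varE} and \eqref{varH}. In the Euclidean case, there is a set $W$ such that the values of $v$ on $W$ exceed all the others by at least $|v|_\infty/n$. By \eqref{Laplace} and Lemma~\ref{cut},
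\[-\langle d\Theta^E(v),v\rangle=\sum_ew_e(v_i-v_j)^2\geqslant\frac{\varphi(W)}{2n^2}|v|^2_\infty.\]
There is at least one mixed triangle, so $\varphi(W)$ is moderate by Lemma~\ref{shape}.

In the hyperbolic case, let $t_e^2=\lambda_u(e)^2/(1+\lambda_u(e)^2)$. Let $w^H_e$ be the sum of $\cot\alpha/(2\sqrt{1+\rho^2})$ over the two angles $\alpha$ opposite to $e$. By \eqref{sine},
\[\frac{\cot\alpha}{\sqrt{1+\rho^2}}=\frac{\cos\alpha}{\sqrt{\sin^2\alpha+\lambda_u(e)^2}}\]
is an odd increasing function of $\cos\alpha$, so (D1) implies that $w^H_e\geqslant0$. By \eqref{varH},
\[-\langle d\Theta^H(v),v\rangle=\sum_ew^H_e\big((v_i-v_j)^2+t_e^2(v_i+v_j)^2\big)\geqslant2\min_et_e^2\,\sum_ew_e^H(v_i^2+v_j^2).\]
In the last sum, each corner at $i$, with angle $\alpha_1$ say, contributes
\[\frac{\cot\alpha_2+\cot\alpha_3}{2\sqrt{1+\rho^2}}\geqslant\frac{\sin\alpha_1}{2\sqrt{1+\rho^2}}\]
to the coefficient of $v_i^2$. We conclude by Lemma~\ref{shape}.
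\end{proof}

\subsection{The metric with prescribed cone angles}\label{uniformization}

The next lemma is a form of the ellipsoid method for variational inequalities \cite{Luthi}, with the stopping criterion of \cite{Pang}. We include the argument because our maps can only be evaluated approximately.

\begin{lemma}\label{ellipsoid}
Let $Q\subset\R^d$, $d\leqslant n$, be a box with rational vertices of polynomial size and with sides at least $1$. Let $F\colon Q\to\R^d$ be bounded by $2^{\poly}$ and accessible at rational points. Suppose that, for a moderate $\mu\leqslant1$ and all $u,u'\in Q$,
\[|F(u)-F(u')|\leqslant|u-u'|/\mu\quad\text{and}\quad\langle F(u)-F(u'),u-u'\rangle\geqslant\mu|u-u'|^2.\]
Then there is a unique $\bar u\in Q$ with $\langle F(\bar u),u-\bar u\rangle\geqslant0$ for all $u\in Q$, and it is accessible.
\end{lemma}

\begin{proof}
Let $u^+$ be the point of $Q$ nearest to $u-F(u)$. The solutions are the fixed points of $u\mapsto u^+$. One exists by Brouwer's theorem, and it is unique by monotonicity. The function $r(u)=|u-u^+|$ is $3/\mu$--Lipschitz and vanishes at $\bar u$. Combining $\langle u-F(u)-u^+,\bar u-u^+\rangle\leqslant0$ with $\langle F(\bar u),u^+-\bar u\rangle\geqslant0$, we get
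\[\mu|u-\bar u|^2-\frac{r(u)}\mu|u-\bar u|\leqslant\langle F(u)-F(\bar u),u^+-\bar u\rangle\leqslant\langle u-u^+,u^+-\bar u\rangle\leqslant r(u)|u-\bar u|.\]
Hence $\frac\mu3r(u)\leqslant|u-\bar u|\leqslant\frac2{\mu^2}r(u)$.

Fix a precision $\eta<1$. By approximating $r(u)$ at a point $u\in Q$, we can certify either that $|u-\bar u|\leqslant\eta$, in which case we stop, or that $|u-\bar u|\geqslant\eta'=\mu^3\eta/24$. In the second case $\langle F(u),u-\bar u\rangle\geqslant\mu\eta'^2$. A rational approximation of $F(u)$ then separates $u$ from the convex set $Q'$ of points of $Q$ within distance $2^{-\poly}\eta^2$ of $\bar u$. Points outside $Q$ are separated from $Q'$ by a facet of $Q$.

If all its queries are answered by separating hyperplanes, the central-cut ellipsoid method \cite[Theorem 3.2.1]{GLS} produces an ellipsoid containing $Q'$ of volume at most $2^{-k}$, in time polynomial in $s+\log(1/\eta)+k$. But $Q'$ has volume at least $(2^{-\poly}\eta^2)^d$. So we must stop within polynomial time.
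\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}]
The $\Theta^*_i$ are moderate, so Lemma~\ref{decay} gives $|u^*_i-u^*_j|\leqslant\poly$ for all $i$ and $j$. In the Euclidean case we fix $u_o=0$ for some puncture $o$, and then $|u^*|\leqslant\poly$.

In the hyperbolic case, write $u^*=u^0+(t,\dots,t)$ with $|u^0|\leqslant\poly$. The Delaunay triangulations of $u^0$ and $u^*$ are the same, and the numbers $\lambda_j$ and $\rho$ for $u^*$ are $\ee^t$ times moderate numbers. By \eqref{laws}, all hyperbolic angles are at most $2^{\poly}\ee^{-t}$, so $t\leqslant\poly$. The area of a hyperbolic triangle is less than its perimeter, so the surface has area at most $2^{\poly}\ee^t$. This area is the difference between the two sides of \eqref{GB}, which is moderate. Hence $-t\leqslant\poly$, and again $|u^*|\leqslant\poly$.

We apply Lemma~\ref{ellipsoid} to $F=\Theta^*-\Theta$ on a cube of side $\poly$ containing $u^*$, omitting the coordinate $o$ in the Euclidean case. Its hypotheses hold by Proposition~\ref{oracle} and Lemma~\ref{monotone}. Since $F(u^*)=0$, we have $\bar u=u^*$. This proves (1).

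For (2), choose rational coordinates $\widehat\lambda$ on $T'$ within a factor $\ee^\eta$ of $\lambda'_{u^*}$, and apply Proposition~\ref{Delaunay}. As in the proof of Proposition~\ref{oracle}, the cone angles are within $2^{\poly}\eta$ of $\Theta^*$. By Proposition~\ref{untwist}\,(1) and Lemma~\ref{Laurent}, the logarithms of the coordinates on $T$ are within $2^{\poly}\eta$ of $\log\lambda_{u^*}$. A moderate $\eta$ is therefore enough.
\end{proof}

\subsection{The ideal polyhedron with prescribed metric}\label{polyhedra}

We now suppose that $\overline\s$ is a sphere, and we let $P$ be the polyhedron given by Rivin's theorem. Fix $o\in V$ and let $V^\circ=V\setminus\{o\}$. We write the points of $\R^V$ as $(u,M)$, with $u\in\R^{V^\circ}$ and $M=u_o$.

Place $P$ as in Theorem~\ref{intro1}, and let $\Pi$ be the Euclidean convex hull of the points $z_i$. The horosphere at height $1$ induces the unit horocycle at $o$. The horospheres of diameter $1$ at the points $z_i$ induce horocycles at the other cusps, and in this subsection $u^*\in\R^{V^\circ}$ denotes the corresponding conformal factor. Equivalently,
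\begin{equation}\label{extrinsic}
\begin{split}
&-u^*_i\text{ is the signed distance in $\Hy^3$ between the horospheres}\\
&\text{which induce the unit horocycles at $i$ and $o$.}
\end{split}
\end{equation}
The following lemma is a quantitative form of the conditions used by Springborn \cite{Springborn}.

\begin{lemma}\label{obstacle}
We have $-d_{io}\leqslant u_i^*\leqslant D$ for all $i\in V^\circ$. There are numbers $K^*_i\geqslant0$, with $K_i^*=0$ whenever $u^*_i>-d_{io}$, such that
\[\sum_{i\in V^\circ}|K_i(u^*,M)-K^*_i|\leqslant\ee^{-(M-D)/2}\qquad\text{for all }M>D.\]
\end{lemma}

\begin{proof}
A path in $X=\partial P$ is a path in $\Hy^3$, so $-u^*_i\leqslant d_{io}$. Equality holds if $z_i\in\partial\Pi$, since the vertical geodesic over $z_i$ then lies in $\partial P$.

Triangulate the faces of $P$, using vertical diagonals in the vertical faces. The other faces project to a planar Delaunay triangulation of $\Pi$ \cite{Rivin}. For the decoration $(u^*,M)$, an edge from $z_i$ to $z_j$ has $\lambda$--length $|z_i-z_j|$, and a vertical edge has $\lambda$--length $\ee^{M/2}$. The Euclidean surface thus consists of $\Pi$ and of isosceles triangles with legs $\ee^{M/2}$ attached along $\partial\Pi$. By (D1), this triangulation is Delaunay for all sufficiently large $M$. As $M\to\infty$, the curvature $K_i(u^*,M)$ tends to a limit $K_i^*$. This limit is $0$ if $z_i$ is interior to $\Pi$, and it is the exterior angle of $\Pi$ at $z_i$ otherwise. All this remains true when $\Pi$ is a segment.

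Since $K^*_i\leqslant\pi$, Lemma~\ref{decay} gives $u_i^*-u^*_j\leqslant D$ for $i,j\in V^\circ$. Taking $z_j\in\partial\Pi$, so that $u_j^*\leqslant0$, we get $u_i^*\leqslant D$. Finally, by \eqref{Laplace}, each $K_i$ with $i\neq o$ is non-increasing in $M$, while the sum of all the $K_i$ is constant. So the sum in the statement is at most $\Theta^E_o(u^*,M)$, which we bound using Lemma~\ref{decay} with the same $j$.
\end{proof}

Thus $u^*$ nearly solves a variational inequality for large $M$. The constant of Lemma~\ref{monotone} deteriorates with $M$, however, so it does not show that $u^*$ is near the exact solution. For this we need the following lemma, whose constant does not depend on $M$.

\begin{lemma}\label{conductance}
Let $c=\ee^{-3D-3}$. Suppose that $|u|_\infty\leqslant D+1$ and $M\geqslant0$. If a non-empty set $W\subset V^\circ$ satisfies $\sum_{i\in W}K_i(u,M)\leqslant\pi$, then $w(W)\geqslant c/2$.
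\end{lemma}

\begin{proof}
By \eqref{lower}, all arcs have $\lambda$--length at least $\ee^{-D-1}$. We first show that a Delaunay edge $(p,q)$ with both ends in $V^\circ$ has $\lambda$--length at most $\ee^{2D+2}$. Outside the open unit horoballs of $o$ we have $f\leqslant\ee^{2D+1}$. Let $x\in\Vor(p)\cap\Vor(q)$. If $x$ lies outside these horoballs, then $\lambda(p,q)\leqslant f(x)$ by \eqref{det}. Otherwise we may assume that $x$ lies in the horoball $y>1$, with stabilizer $z\mapsto z+1$. As in Lemma~\ref{decay}, the bases of $p$ and $q$ are at horizontal distance at most $\frac12$ from $x$. So the rays from $x$ to $p$ and $q$ leave the horoball at points $x_p$ and $x_q$ with $d(x_p,x_q)\leqslant1$, and
\[\lambda(p,q)^2\leqslant h_p(x_p)h_q(x_p)\leqslant\ee\,f(x_p)f(x_q)\leqslant\ee^{4D+3}.\]

By Lemma~\ref{cut}, it suffices to prove that $\varphi(W)\geqslant c$. We distinguish two cases.

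Suppose that the complement of $Y_W$ in the sphere is connected. Then $\chi(Y_W)\geqslant1$ by Alexander duality, and Lemma~\ref{cut} gives $\varphi(W)\geqslant\pi$.

Otherwise, some component $U$ of the complement does not contain $o$. It contains the interior of a mixed triangle, and all triangles meeting $U$ have their vertices in $V^\circ$. Let $e$ be the longest edge of $\partial W$ meeting $U$, and let $\Lambda$ be its $\lambda$--length. By (D1), one of its opposite angles satisfies $\alpha\leqslant\frac\pi2$. Let $\varphi$ be the apex angle of the corresponding triangle. The other side at the apex is not longer than $e$, so $\alpha\geqslant\frac{\pi-\varphi}2$. By the sine law, the side opposite to the apex has length
\[\Lambda\,\frac{\sin\varphi}{\sin\alpha}\leqslant2\Lambda\sin\frac\varphi2\leqslant\ee^{2D+2}\varphi.\]
This length is at least $\ee^{-D-1}$, so $\varphi\geqslant c$.
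\end{proof}

\begin{proposition}\label{distances}
The vector $u^*$ is accessible.
\end{proposition}

\begin{proof}
We compute it to within $2\eps$; this is enough, since $\eps$ is arbitrary. Let $\eta=c\eps/(8n)$, and choose an integer $M\leqslant\poly$ with $\ee^{-(M-D)/2}\leqslant\eta$. Using Proposition~\ref{oracle}, choose rational numbers $b_i\in[-d_{io}-\eta,-d_{io}]$. We apply Lemma~\ref{ellipsoid} to
\[Q=\prod_{i\in V^\circ}[b_i,D+1]\qquad\text{and}\qquad F(u)=\big(K_i(u,M)\big)_{i\in V^\circ}.\]
Its hypotheses again hold by Proposition~\ref{oracle} and Lemma~\ref{monotone}. We obtain an accessible point $\bar u\in Q$ such that
\[K_i(\bar u,M)\leqslant0\ \text{ if }\bar u_i>b_i,\qquad K_i(\bar u,M)\geqslant0\ \text{ if }\bar u_i<D+1.\]
Let $v=\bar u-u^*$, and put $v_o=0$. We show that $|v|_\infty\leqslant\eps$. Note that $u^*\in Q$. For $W\subset V^\circ$ and $0\leqslant t\leqslant1$, let $G(t)=\sum_{i\in W}K_i(u^*+tv,M)$. By (D2) and \eqref{Laplace},
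\[G'(t)=\sum_{e=ij,\ i\in W,\ j\notin W}w_e(v_i-v_j),\]
where the weights are those of a Delaunay triangulation at time $t$.

Suppose that some $v_i>\eps$. Then $(\eps/2,\eps)$ contains an open interval of length $\eps/(2n)$ free of values of $v$. Let $W$ be the set where $v$ lies above this interval. On $W$ we have $\bar u_i>u^*_i\geqslant b_i$, so $G(1)\leqslant0$. Since $G'\geqslant\frac\eps{2n}w(W)\geqslant0$, we have $G\leqslant0$ on $[0,1]$. Lemma~\ref{conductance} then applies at all times and gives $G'\geqslant2\eta$. But $G(0)\geqslant-\eta$ by Lemma~\ref{obstacle}, a contradiction.

Suppose that some $v_i<-\eps$, and let $W$ be the set where $v$ lies below a similar interval in $(-\eps,-\eps/2)$. On $W$ we have $u^*_i\geqslant b_i+\eps/2>-d_{io}$, so $G(0)\leqslant\eta$ by Lemma~\ref{obstacle}. This time $G$ is non-increasing, so $G\leqslant\pi$, and Lemma~\ref{conductance} gives $G'\leqslant-2\eta$. But $\bar u_i<u_i^*\leqslant D$ on $W$, so $G(1)\geqslant0$, again a contradiction.
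\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Let $2\log\Lambda_{ij}$ be the signed distance in $\Hy^3$ between the horospheres inducing the unit horocycles at the vertices $i$ and $j$ of $P$. We apply Lemma~\ref{obstacle} and Proposition~\ref{distances} with each puncture in turn in the role of $o$. By \eqref{extrinsic}, all the $\Lambda_{ij}$ are moderate and accessible. When $o$ is at $\infty$, the horosphere at $z_i$ has diameter $\Lambda_{io}^{-2}$, and hence
\[|z_i-z_j|=\frac{\Lambda_{ij}}{\Lambda_{io}\Lambda_{jo}}\,.\]
So these distances are moderate and accessible. Place one of the points at $0$ and a second one on the positive real axis. By the cosine law, the numbers $\operatorname{Re}z_i$ and the products $\operatorname{Im}z_i\operatorname{Im}z_j$ are accessible. We can therefore certify either that $|\operatorname{Im}z_i|\leqslant\eps/2$ for all $i$, or that $|\operatorname{Im}z_j|\geqslant\eps/4$ for a particular $j$. In the first case we take the $\widehat z_i$ real. In the second case we may assume, after a reflection, that $\operatorname{Im}z_j>0$, and we obtain all the imaginary parts by dividing by it.
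\end{proof}

\appendix
\section{The angles of a Delaunay triangle}\label{A}

Let $\lambda_j=\rho\sin\alpha_j$ be as in \eqref{sine}, and consider the hyperbolic triangle with sides $2\operatorname{arcsinh}\lambda_j$. Comparing the Euclidean and hyperbolic cosine laws gives the first of the following formulae, and the second follows from it:
\begin{equation}\label{laws}
\cos\alpha_1^H=\frac{\cos\alpha_1+\lambda_2\lambda_3}{\sqrt{(1+\lambda_2^2)(1+\lambda_3^2)}}\,,\qquad
\sin\alpha_1^H=\frac{\sqrt{1+\rho^2}\,\sin\alpha_1}{\sqrt{(1+\lambda_2^2)(1+\lambda_3^2)}}\,.
\end{equation}
Let the conformal factors at the three vertices vary with velocities $v_1,v_2,v_3$, so that $d\log\lambda_1=(v_2+v_3)/2$, and so on. Differentiating the Euclidean cosine law gives
\begin{equation}\label{varE}
-2\,d\alpha_1=\cot\alpha_3\,(v_1-v_2)+\cot\alpha_2\,(v_1-v_3).
\end{equation}
Let $t_j^2=\lambda_j^2/(1+\lambda_j^2)$. Differentiating \eqref{laws}, and using $\lambda_2/\lambda_3-\cos\alpha_1=\sin\alpha_1\cot\alpha_3$ and the symmetric identity, we get
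\begin{equation}\label{varH}
-2\sqrt{1+\rho^2}\,d\alpha_1^H=-2\,d\alpha_1+t_3^2\cot\alpha_3\,(v_1+v_2)+t_2^2\cot\alpha_2\,(v_1+v_3).
\end{equation}
These variations are the Hessian formulae of \cite{Luo,BPS}, written in our notation.

\section{An example requiring exponentially many flips}\label{B}

Consider the once-punctured torus with $\lambda$--lengths $(2,R+1,R)$, where $R\geqslant20$ is an integer. The input has $O(\log R)$ bits. We show that any sequence of flips leading to a Delaunay triangulation has length at least $R/20-1$.

The triangulations containing the first edge have $\lambda$--lengths $(2,x_j,x_{j+1})$, $j\in\mathbb Z$, where $x_0=R+1$ and $x_1=R$. The Ptolemy relation reads $x_{j-1}x_{j+1}=x_j^2+4$. It implies that the sequence is convex and tends to infinity in both directions, and that
\[\frac{(x_j-x_{j+1})^2+4}{x_jx_{j+1}}=\frac5{R(R+1)}\qquad\text{for all }j.\]
By (D1), such a triangulation is Delaunay exactly when the triangle with sides $2$, $x_j$, $x_{j+1}$ is not obtuse.

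By convexity, $x_j\geqslant R+1-j$ for $j\geqslant0$. For $0\leqslant j\leqslant R/20$, the identity above then gives $(x_j-x_{j+1})^2>\frac12$. So $|x_j^2-x_{j+1}^2|>4$, and the triangulation is not Delaunay. On the other hand, let $x_j$ be a smallest term, so that $j\geqslant1$, and let $x'$ be the smaller of its two neighbors. The Ptolemy relation gives $x_j^2\leqslant x'^2\leqslant x_j^2+4$, and the identity gives $x_jx'>4$. So $(2,x_j,x')$ is Delaunay, and its index exceeds $R/20$. The flip graph of the once-punctured torus is a tree, and two Delaunay triangulations of the same torus differ by at most one flip. This proves the assertion.

\begin{thebibliography}{99}

\bibitem{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{Bell} M. Bell, \emph{Simplifying triangulations}, Discrete Comput. Geom. 66 (2021).

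\bibitem{BPS} A. Bobenko, U. Pinkall and B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015).

\bibitem{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DST} V. Despr\'e, J.-M. Schlenker and M. Teillaud, \emph{Flipping geometric triangulations on hyperbolic surfaces}, Symposium on Computational Geometry, 2020.

\bibitem{Dubois} L. Dubois, \emph{Computing the intrinsic Delaunay triangulation of a closed polyhedral surface}, arXiv:2601.03954.

\bibitem{EP} D. Epstein and R. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988).

\bibitem{Fillastre} F. Fillastre, \emph{Polyhedral hyperbolic metrics on surfaces}, Geom. Dedicata 134 (2008).

\bibitem{GSC} M. Gillespie, B. Springborn and K. Crane, \emph{Discrete conformal equivalence of polyhedral surfaces}, ACM Trans. Graph. 40 (2021).

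\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{Geometric algorithms and combinatorial optimization}, Springer, 1988.

\bibitem{GGLSW} X. Gu, R. Guo, F. Luo, J. Sun and T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces II}, J. Differential Geom. 109 (2018).

\bibitem{GLSW} X. Gu, F. Luo, J. Sun and T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018).

\bibitem{HRS} C. Hodgson, I. Rivin and W. Smith, \emph{A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{KPD} D. Kane, G. Price and E. Demaine, \emph{A pseudopolynomial algorithm for Alexandrov's theorem}, Algorithms and Data Structures (WADS), 2009.

\bibitem{Luo} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun. Contemp. Math. 6 (2004).

\bibitem{Luthi} H.-J. L\"uthi, \emph{On the solution of variational inequalities by the ellipsoid method}, Math. Oper. Res. 10 (1985).

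\bibitem{Minsky} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996).

\bibitem{MMP} J. Mitchell, D. Mount and C. Papadimitriou, \emph{The discrete geodesic problem}, SIAM J. Comput. 16 (1987).

\bibitem{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, Int. Math. Res. Not. (2013).

\bibitem{Pang} J.-S. Pang, \emph{A posteriori error bounds for the linearly-constrained variational inequality problem}, Math. Oper. Res. 12 (1987).

\bibitem{Penner} R. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987).

\bibitem{Prosanov} R. Prosanov, \emph{Ideal polyhedral surfaces in Fuchsian manifolds}, Geom. Dedicata 206 (2020).

\bibitem{Rivin} I. Rivin, \emph{Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space}, in Analysis, algebra, and computers in mathematical research, Dekker, 1994; arXiv:math/0005234.

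\bibitem{RY} J. Roger and T. Yang, \emph{The skein algebra of arcs and links and the decorated Teichm\"uller space}, J. Differential Geom. 96 (2014); arXiv:1110.2748.

\bibitem{Springborn} B. Springborn, \emph{Ideal hyperbolic polyhedra and discrete uniformization}, Discrete Comput. Geom. 64 (2020).

\bibitem{Thurston} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem{Weeks} J. Weeks, \emph{Convex hulls and isometries of cusped hyperbolic 3-manifolds}, Topology Appl. 52 (1993).

\end{thebibliography}

\end{document}
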